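\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Ri}{\mathcal R}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\spn}{span}

\title[Prescribed symmetry for the logarithmic Schr\"odinger equation]{Standing waves of the logarithmic Schr\"odinger equation with any prescribed finite symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge2$, each finite subgroup of $O(n)$, the trivial one included, is the exact symmetry group of infinitely many finite energy solutions of $-\Delta u+\omega u=u\log u^2$. Their number grows faster than any power of the energy. One can also prescribe which symmetries reverse the sign of the solution. The only obstruction is that a reflection cannot do so.
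\end{abstract}

\maketitle

\section{Introduction}
\noindent
Bia\l ynicki-Birula and Mycielski \cite{BM} proposed the equation
\[
i\partial_t\phi+\Delta\phi+\phi\log|\phi|^2=0,\qquad \phi:\R\times\rn\to\mathbb C,
\]
as a model of nonlinear wave mechanics. Its standing waves $e^{i\omega t}u(x)$, with $\omega\in\R$ and $u$ real, are given by the distributional solutions of
\begin{equation}\label{P}
-\Delta u+\omega u=u\log u^2,\qquad u\in H^1(\rn).
\end{equation}
The associated energy is
\[
J(u)=\frac12\int|\nabla u|^2+\frac{\omega+1}2\int u^2-\frac12\int u^2\log u^2 .
\]
The ground state is the Gausson $e^{(\omega+n)/2}\g$, where $\g(x)=e^{-|x|^2/2}$, and its energy is $m_\omega=\frac12e^{\omega+n}\pi^{n/2}$. Multiplication by $e^{(\omega+n)/2}$ turns the solutions with frequency $-n$ into those with frequency $\omega$, so the value of $\omega$ is immaterial.

For $n\ge3$, d'Avenia, Montefusco and Squassina \cite{DMS} proved that \eqref{P} has a sequence of radial solutions with diverging energies, and that the Gausson is nondegenerate. The radial problem is now well understood. Shuai \cite{Shuai} found solutions with any given number of nodes, and Liu, Sun and Zou \cite{LSZ}, building on Tang \cite{Tang}, proved their uniqueness. For $n\geq4$, Mederski \cite{Med} obtained nonradial solutions from the block symmetries of Bartsch and Willem \cite{BW}. Others arise as products of solutions in fewer variables. All these solutions have infinite symmetry groups.

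Finite groups have been studied for nonlinearities with a finite negative slope at zero, a condition which $u\log u^2$ violates. Musso, Pacard and Wei \cite{MPW} built solutions whose peaks form a planar pattern with dihedral symmetry. Ao, Musso, Pacard and Wei \cite{AMPW} found solutions in $\R^2$ with no symmetry at all. Very recently Teng and Wang \cite{TW} obtained polygonal patterns in $\R^3$ under the Berestycki--Lions conditions, with at least $cT$ solutions of energy in $[T,2T]$. They also report a construction of such patterns by Jing, Liu and Liu for all $n\ge2$.

Here we determine all the finite symmetry types of solutions of \eqref{P}. Let $\Sym(u)$ be the group of the isometries $\gamma$ of $\rn$ such that $|u|\circ\gamma=|u|$. Call $u$ and $u'$ \emph{congruent} if $|u'|=|u|\circ\gamma$ for some isometry $\gamma$. By a \emph{reflection} we always mean the reflection in a hyperplane.

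\begin{theorem}\label{main}
Let $n\ge2$ and $\omega\in\R$. Let $G$ be a finite subgroup of $O(n)$, and let $\tau:G\to\{\pm1\}$ be a homomorphism equal to $1$ on the reflections of $G$. For every $A>0$ and every sufficiently large integer $k$, problem \eqref{P} has at least $k^A$ pairwise noncongruent sign-changing solutions $u$ such that
\[
u\circ g=\tau(g)u\quad(g\in G),\qquad \Sym(u)=G,\qquad \big|J(u)-k|G|m_\omega\big|\le k^{-A}.
\]
\end{theorem}

\noindent
For instance, in every dimension $n\ge2$ there are solutions with no symmetry near every large multiple of the ground state level. There are also solutions whose only symmetry is $u(-x)=-u(x)$, and in $\R^3$ there are solutions whose symmetries are exactly the rotations of an icosahedron. The theorem fails for $n=1$, where the Gausson is the only nontrivial solution up to sign and translations. The hypothesis on $\tau$ cannot be weakened either.

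\begin{theorem}\label{obstruction}
Let $n\geq 2$. A solution of \eqref{P} which vanishes on a hyperplane vanishes identically. In particular, if $\tau(g)=-1$ for a reflection $g$, no nontrivial solution satisfies $u\circ g=\tau(g)u$.
\end{theorem}

\noindent
For $u\ne0$ the group $\Sym(u)$ is compact and fixes the barycentre of $u^2$. In the plane the list of symmetry groups is therefore complete: up to conjugation they are $O(2)$ and all its finite subgroups. For $n\ge3$ we do not determine which infinite groups occur.

To prove Theorem \ref{main} we place long chains of Gaussons along the edges of a balanced network. Chains of constant sign pull, and chains of alternating sign push. This scheme comes from \cite{MPW,AMPW}, which follow Kapouleas \cite{Kap}, and our nondegeneracy conditions are modelled on those of \cite{AMPW}. Two problems have to be solved.

The first is to find nondegenerate networks for an arbitrary group in an arbitrary dimension. We join many small copies of the double polygon of \cite{MPW} by weakly loaded bars, using the idea of prestress stability from rigidity theory \cite{CW}.

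The second is that the nonlinearity is not Lipschitz at zero, and the square of the error of the approximate solution has the same exponential order as the interaction to be computed. Reductions for logarithmic equations with an external potential were carried out in \cite{LN,WZZ}, but here the interactions alone must balance. We express the forces as fluxes of the stress tensor across Voronoi faces, as is also done in \cite{TW}. We find their size only to leading order, but a comparison of the solution with a rotated copy of itself gives their direction up to an exponentially small error. This is enough for Brouwer's theorem.

\subsection*{Notations}
\begin{enumerate}
\item From now on $\omega=-n$. The equation reads $-\Delta u=f(u)$ with $f(t)=nt+t\log t^2$, and $F(t)=\frac12t^2(n-1+\log t^2)$ is the primitive of $f$.
\item $\Isom(X)$ is the group of the isometries of $\rn$ which preserve the set $X$.
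\item A \emph{Killing field} is a map $K(y)=By+b$ with $B$ skew-symmetric.
\item $C$ and $c$ are positive constants whose values may vary. A \emph{generic} choice is one made outside a null set.
\end{enumerate}

\section{The multiplicity result}
\noindent
We fix $G$ and $\tau$ as in Theorem \ref{main}. The first two subsections are geometric, the next two are analytic, and the last one combines them.

\subsection{Networks and their flexes}
We begin with the tool that excludes unwanted symmetries.

\begin{lemma}\label{isom}
If $X$ is compact and $\Isom(X)=G$, then $\Isom(X')=G$ for every $G$-invariant compact set $X'$ close enough to $X$ in the Hausdorff distance.
\end{lemma}
\begin{proof}
Suppose that $X_j\to X$ and $\gamma_j\in\Isom(X_j)\setminus G$. Any sequence of isometries of the $X_j$ subconverges to an element of $G$, so we may assume that $\gamma_j\to1$. In the Euclidean group, choose a compact symmetric neighbourhood $\mathcal N$ of $1$ which contains no nontrivial subgroup and no other element of $G$. The first power of $\gamma_j$ which leaves $\mathcal N$ subconverges to a point of $G\cap\partial\mathcal N$, a contradiction.
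\end{proof}

Consider a finite simple graph $(\mathcal V,\mathcal E)$ on which $G$ acts, freely on $\mathcal V$. Assign to the vertices distinct points $p_a\in\rn$ with $p_{ga}=gp_a$, and to the edges $G$-invariant real numbers $w_e$, called \emph{tensions}. We identify an edge $e=ab$ with the segment $[p_a,p_b]$, and we put $\ell_e=|p_b-p_a|$ and $\nu_{ab}=(p_b-p_a)/\ell_e$.

\begin{definition}
These data form a \emph{network} if:
\begin{enumerate}[label={\rm(N\arabic*)}]
\item every vertex has exactly three edges, whose mutual angles exceed $\pi/3$; two edges meet only at a common end; the quotient graph is connected; and any $g\neq1$ which maps an edge to itself is a reflection;
\item the points $p_a$ affinely span $\rn$, and $\Isom(\{p_a\})=G$;
\item $w$ is \emph{balanced}, that is $\sum_{b:\,ab\in\mathcal E}w_{ab}\nu_{ab}=0$ for all $a$, and
\[
\mathcal H:=\sum_e\ell_ew_e\log|w_e|\ne0\qquad(0\log0=0).
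\]
\end{enumerate}
\end{definition}

By Lemma \ref{isom}, these conditions survive small equivariant changes of $(p,w)$ which keep $w$ balanced.

Let $\X$ be the Euclidean space of the fields $v:\mathcal V\to\rn$ with $v_{ga}=gv_a$. We say that $v$ \emph{preserves} $ab$ if $(p_b-p_a)\cdot(v_b-v_a)=0$. A \emph{flex} is an element of $\X$ which preserves all the edges. The Killing fields which commute with $G$ restrict injectively to a space $\K$ of flexes. Let $\Pi$ be the orthogonal projection of $\X$ onto $\K^\perp$, and set
\[
\Omega(v,v')=\sum_{e=ab}\frac{w_e}{\ell_e}(v_b-v_a)\cdot(v'_b-v'_a),\qquad \Omega(v)=\Omega(v,v).
\]
Since $w$ is balanced, $\Omega(v,v')=0$ whenever $v'$ is the restriction of an affine map. In particular
\begin{equation}\label{virial}
\Omega(v,\K)=0,\qquad \sum_{e=ab}w_e\nu_{ab}\cdot(v_b-v_a)=0,\qquad \sum_e\ell_ew_e=0 .
\end{equation}

\begin{definition}
A network is \emph{good} if no tension vanishes and:
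\begin{enumerate}[label={\rm(N\arabic*)},start=4]
\item every flex $v$ such that $\Omega(v,v')=0$ for all flexes $v'$ belongs to $\K$;
\item there are signs $s_a=\pm1$ such that $s_{ga}=\tau(g)s_a$, and $s_a=s_b$ whenever $w_{ab}>0$.
\end{enumerate}
\end{definition}

Condition (N5) holds as soon as $\tau=1$ on the stabilizer of each component of the graph $(\mathcal V,\{e:w_e>0\})$.

The three directions at a vertex satisfy at most one linear relation, and the quotient graph is connected. Hence
\begin{equation}\label{onedim}
\text{if no $w_e$ vanishes, all invariant balanced tensions are multiples of $w$.}
\end{equation}

Let $\mathcal Y$ be the space of the vector fields on oriented edges with $Y_{ba}=-Y_{ab}$ and $Y_{ga\,gb}=gY_{ab}$. Let $\mathcal Y_0$ be the hyperplane $\sum_ew_eY_{ab}\cdot\nu_{ab}=0$, and let $Y^\perp_{ab}$ be the component of $Y_{ab}$ orthogonal to $\nu_{ab}$.

\begin{lemma}\label{L}
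For a good network, the map $\mathcal L:\K^\perp\times\mathcal Y_0\times\R\to\mathcal Y\times\K^\perp$ given by
\[
\mathcal L(v,Y,\mu)=\Big(\big(v_b-v_a-\tfrac{\ell_e}{w_e}Y_{ab}^\perp+\mu\ell_e\log|w_e|\,\nu_{ab}\big)_{ab},\ \Pi\big({\textstyle\sum_b}Y_{ab}\big)_a\Big)
\]
is an isomorphism.
\end{lemma}
\begin{proof}
The dimensions agree, so let $\mathcal L(v,Y,\mu)=0$. Multiplying the first component by $w_e\nu_{ab}$ and summing gives $\mu\mathcal H=0$. Thus $\mu=0$, $v$ is a flex, and $Y^\perp_{ab}=w_e(v_b-v_a)/\ell_e$. The field $K_a=\sum_bY_{ab}$ lies in $\K$, and for every flex $v'$
\[
\sum_aK_a\cdot v'_a=-\sum_{e=ab}Y_{ab}\cdot(v_b'-v_a')=-\Omega(v,v').
\]
The choice $v'=K$ gives $K=0$. Then $v=0$ by (N4), so $Y^\perp=0$, and $Y=0$ by \eqref{onedim}.
\end{proof}

The next lemma allows us to load edges of zero tension.

\begin{lemma}\label{load}
Consider a network with the following property: for each orbit $\mathcal O$ of edges of zero tension, every $v\in\X$ which preserves the edges outside $\mathcal O$ and satisfies $\Omega(v,\X)=0$ belongs to $\K$. Then there are arbitrarily close networks on the same graph in which no tension vanishes.
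\end{lemma}
\begin{proof}
Use the variables $p\in\X$ and $\alpha_e=w_e/\ell_e$, and let $\Psi(p,\alpha)_a=\sum_b\alpha_{ab}(p_b-p_a)$. We have $\sum_a\Psi_a\cdot K(p_a)=0$ for every Killing field $K$. Hence, near the given network and with $\Pi$ kept fixed, the balance condition $\Psi=0$ is equivalent to $\Pi\Psi=0$.

Consider the differential of $\Pi\Psi$ with respect to $p$ and $(\alpha_e)_{e\notin\mathcal O}$. A field $v\in\K^\perp$ orthogonal to its range satisfies $\Omega(v,\X)=0$ and preserves the edges outside $\mathcal O$, so $v=0$. Thus $\{\Psi=0\}$ is locally a manifold on which each $\alpha_{\mathcal O}$ has nonzero differential. It remains to choose a point outside finitely many hypersurfaces.
\end{proof}

\subsection{Existence of good networks}
The goal of this subsection is the following result.

\begin{proposition}\label{good}
There are good networks with arbitrarily many edges.
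\end{proposition}

We first describe the building block. Let $p_1,\dots,p_q$, with $q\ge7$, be points of the unit circle close to the vertices of a regular polygon, in counterclockwise order, and let $0<\lambda<1$. A \emph{ring} consists of the outer polygon $(p_i)$, the inner polygon $(\lambda p_i)$ and the spokes $[\lambda p_i,p_i]$. With $a_i=1/\det(p_i,p_{i+1})$ we have
\[
a_{i-1}(p_{i-1}-p_i)+a_i(p_{i+1}-p_i)=-b_ip_i\quad\text{for some }b_i>0 .
\]
Give tension $-a_i|p_{i+1}-p_i|$ to the outer edges, $a_i|p_{i+1}-p_i|$ to the inner edges, and $b_i$ to the spokes. These tensions are balanced.

For the regular polygon, of side $\ell<1$, the smallest angle is $\pi/2-\pi/q>\pi/3$. Moreover $a_i=a$, $b_i=a\ell^2$, and
\[
\mathcal H=q(1-\lambda)a\ell^2\log\ell<0 .
\]
The angles and $\mathcal H/(1-\lambda)$ never depend on $\lambda$, so both inequalities hold for nearby polygons and all $\lambda$. Similar copies of a ring, with the same tensions, are also called rings.

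Let $v$ be a planar field which preserves the edges of a ring. After subtracting an infinitesimal rotation about the centre, we obtain a field $v'$ with $v'(p_1)=v'(\lambda p_1)$. Then $v'(p_2)-v'(\lambda p_2)$ is orthogonal to $p_2-p_1$ and to $p_2$, so it vanishes. Continuing in this way, $v'(p_i)=v'(\lambda p_i)$ for all $i$, and on the ring
\begin{equation}\label{ring}
\Omega(v)=(\lambda^{-1}-1)\sum_ia_i|v'(p_{i+1})-v'(p_i)|^2 .
\end{equation}
This is positive unless $v$ is a Killing field.

We shall join disjoint rings by \emph{bars}. These are edges of zero tension whose ends are new vertices, placed in the interior of ring edges. The pieces of a subdivided edge keep its tension, so $w$ remains balanced and $\mathcal H<0$. Extend a field $v$ affinely along each piece. Write $v=v^0+\xi$, where $v^0$ is affine along each original edge and $\xi$ vanishes at the original vertices. The two parts are $\Omega$-orthogonal, and
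\begin{equation}\label{split}
\Omega(v)=\Omega(v^0)+\sum_{e\text{ subdivided}}w_e\int_e|\xi'|^2 .
\end{equation}
The field $v$ preserves the pieces of $e$ if and only if $v^0$ preserves $e$ and $\xi\perp e$ along $e$.

\begin{proof}[Proof of Proposition \ref{good}]
In each of the following cases $q$ can be arbitrarily large.

\smallskip\noindent
\emph{Case 1: $n=2$ and $\tau\equiv1$.}
Let $q$ be a large multiple of $|G|$. Take a $G$-invariant regular $q$-gon with no vertex on a mirror of $G$, and move one $G$-orbit of vertices slightly along the circle, to an orbit $Gy$. An isometry of the new polygon fixes the origin. It maps some unmoved vertex to an unmoved vertex, since these are the majority. Hence it preserves the regular polygon, and therefore also $Gy$. As $y$ has trivial stabilizer in the group of the regular polygon, the isometry belongs to $G$. The ring over the new polygon is a good network, by \eqref{ring} and with $s_a\equiv1$.

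\smallskip\noindent
\emph{Case 2: $n=2$ and $\tau\not\equiv1$.}
Now $G$ is not generated by reflections, so it is generated by the rotation $g$ of angle $2\pi/|G|\le\pi$. Take a ring $\Ri$ with $q$ large and no symmetry, as in Case 1, and translate its centre to $z=(L,0)$ with $L$ large.

Choose outer edges $e$ and $e'$, in the open upper and lower half-planes, whose outward normals make angles less than $\pi/6$ with $gz-z$ and $g^{-1}z-z$ respectively. Then $e$ and $ge'$ are opposite sides of a convex quadrilateral. This quadrilateral lies in the sector $0<\arg y<2\pi/|G|$ and meets the rings $g^j\Ri$ only along these two sides. Join $e$ to $ge'$ by three disjoint, pairwise nonparallel bars, and take all images under $G$.

An isometry of the vertex set permutes the rings, since they are far apart, and so it belongs to $G$. We have obtained a network.

Suppose that $v\in\X$ equals a Killing field $By+b$ on $\Ri$ and preserves two of the three bars. On $g\Ri$ it equals $By+gb$, so $b-gb$ is orthogonal to both bars. Hence $b=0$ and $v\in\K$. If $v$ preserves the ring edges and $\Omega(v,\X)=0$, then $\xi=0$ because $\Omega(v,\xi)=0$, and $v$ is a Killing field on $\Ri$ by \eqref{ring}. Thus Lemma \ref{load} applies.

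A flex is described by the rotation, the values $v'(p_i)$ and $\xi$, subject to linear constraints which do not involve $\lambda$. In these coordinates \eqref{ring} and \eqref{split} read
\[
\Omega=(\lambda^{-1}-1)Q_1-Q_2 ,
\]
where $Q_1,Q_2\ge0$ do not depend on $\lambda$. By the previous paragraph, $Q_1+Q_2$ is positive definite modulo $\K$. So $\det(tQ_1-Q_2)$, computed modulo $\K$, is a nonzero polynomial in $t$, and we fix $\lambda$ such that (N4) holds.

Balanced tensions must vanish on the bars, because the other two edges at the end of a bar are collinear. Hence the invariant ones form a line. By \eqref{onedim} they still form a line after we apply Lemma \ref{load}. This line is the cokernel of the linear system which defines the flexes. The space of flexes therefore varies continuously, and (N4) persists. Finally, a component of the graph of positive edges is the set of original vertices of one ring, a single bar, or a single vertex. Its stabilizer is trivial, which gives (N5).

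\smallskip\noindent
\emph{Case 3: $n\ge3$.}
Let $\mathcal C$ be a \emph{chamber}, that is, a component of the complement of the mirrors of $G$. If $G$ has no reflection, then $\mathcal C=\rn$. Let $\mathcal S$ be the set of inner unit normals to the walls of $\mathcal C$. We recall from \cite[Chapter 1]{Hum} that $\alpha\cdot\alpha'\le0$ for distinct $\alpha,\alpha'\in\mathcal S$, and that the corresponding reflections $\sigma_\alpha$ generate a group which is transitive on the chambers.

It follows that $G$ is generated by the $\sigma_\alpha$ and the stabilizer $G_0$ of $\mathcal C$. It also follows that for $y\in\mathcal C$ the segment $[y,\sigma_\alpha y]$ meets no mirror other than $\alpha^\perp$. The group $G_0$ contains no reflection and permutes $\mathcal S$. It fixes a point of $\mathcal C$, namely the barycentre of any of its orbits there.

\smallskip
\emph{Step 1: the centres.}
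Take a ball in $\mathcal C$ whose $|G|$ images are far apart compared with its diameter. Choose $z_1,\dots,z_{n+2}$ in this ball so that all the $z_i-z_j$ make angles less than $\pi/20$ with a fixed line $\Lambda$. We claim that, for a generic choice:
\begin{enumerate}[label=(\alph*)]
\item any $n+1$ of the $z_i$ are affinely independent, and the distances $|z_i-z_j|$, $i<j$, are distinct;
\item for $i\ne j$ and $h\in G_0$, the segment $[z_i,hz_j]$ is disjoint from its images under $G\setminus\{1\}$;
\item $z_i-hz_j\notin\spn(\alpha,\alpha')$ for $\alpha,\alpha'\in\mathcal S$, $h\in G_0$ and $(j,h)\ne(i,1)$.
\end{enumerate}
Property (a) is clear. For (b), we show that a generic segment $[y,y']\subset\mathcal C$ misses its image under $g\ne1$. This is obvious if $g\notin G_0$ or $g=-I$. Otherwise $B=g-I$ is not scalar and has rank at least two. Choose $x\neq0$ which is not an eigenvector of $B$ and, if the rank is two, is not in its range. Then there is $y$ such that $x,Bx,By$ are independent. With $y'=y-x$, the points $y,y',gy,gy'$ are affinely independent. This says that a polynomial in $(y,y')$ is nonzero, so it holds generically.

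Property (c) is clear for $i\ne j$. For $i=j$ it holds generically unless the range of $h-I$, whose dimension is at least two, equals $\spn(\alpha,\alpha')$. This cannot happen, because that range is orthogonal to a fixed point in $\mathcal C$, while $\alpha$ is not.

An isometry of $G\{z_i\}$ permutes the clusters $g\{z_i\}$, so (a) gives $\Isom(G\{z_i\})=G$.

\smallskip
\emph{Step 2: the rings and their links.}
Let $\Ri_i$ be a regular ring with centre $z_i$, small radius $r$ and $\lambda=1/2$, whose spokes are within $\pi/20$ of being orthogonal to $\Lambda$. We orient these rings generically, so that:
\begin{enumerate}[label=(\alph*),start=4]
\item for $i\ne j$ and $h\in G_0$, a spoke of $\Ri_i$ and a spoke of $h\Ri_j$ are never coplanar;
\item for $\alpha,\alpha'\in\mathcal S$, the vector $\alpha$ is not parallel to the plane of $\Ri_i$, and no spoke of $\Ri_i$ has its direction in $\spn(\alpha,\alpha')$.
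\end{enumerate}
These conditions do not depend on $r$. Let $\mathcal V_0$ be the set of vertices of the rings $g\Ri_i$, $g\in G$.

A \emph{link} is a segment between vertices of two different rings which makes an angle in $(\pi/3,2\pi/3)$ with the spoke at each end. Given any direction, each ring has a spoke within $\pi/q<\pi/6$ of being orthogonal to it. So for small $r$ we can select the following links:
\begin{enumerate}[label=(L\arabic*)]
\item all the segments from a vertex of $\Ri_i$ to a vertex of $\Ri_j$, for $i\ne j$;
\item one link from $\Ri_i$ to $h\Ri_j$, for all $i\ne j$ and $h\in G_0\setminus\{1\}$;
\item one link $[y,\sigma_\alpha y]$ with $y\in\Ri_i$, for all $i$ and $\alpha\in\mathcal S$.
\end{enumerate}
We claim that, for small $r$, \emph{an equivariant field $v$ on $\mathcal V_0$ which preserves these links is the restriction of a Killing field commuting with $G$.}

Pick a vertex $y_i$ in each $\Ri_i$. Since $v$ preserves all the pairs $y_iy_j$, it agrees at these points with a Killing field $K$. At any other vertex $y$ of $\Ri_i$, the vector $v(y)-K(y)$ is orthogonal to $y-y_j$ for all $j\ne i$, so it vanishes by (a).

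For $h\in G_0\setminus\{1\}$, the Killing field $K'=K-hKh^{-1}$ satisfies $(y-y')\cdot K'(y)=0$ on the corresponding links $[y,y']$ of (L2). As $r\to0$, this linear system for $K'$ tends to
\[
(z_i-hz_j)\cdot K'(z_i)=0\qquad(i\ne j).
\]
By (a), the limit system forces $K'(z_i)=0$ for all $i$, hence $K'=0$. So $K'=0$ for small $r$ as well.

Finally, (L3) shows that the affine function $\alpha\cdot K$ vanishes at a point of each $\Ri_i$, hence everywhere. This implies that $K$ commutes with $\sigma_\alpha$, and the claim follows.

\smallskip
\emph{Step 3: the bars.}
Fix a small $r$. Replace each selected link by \emph{two} bars, obtained by sliding its ends into the adjacent spokes by less than $\eta$. For (L3) we keep the form $[y,\sigma_\alpha y]$. Then add all the images under $G$. We check that this can be done without crossings.

Choose first the bars of type (L3). By invariance it suffices to exclude crossings in $\overline{\mathcal C}$. There, (c) and (e) show that such a bar meets the rings only at its end, and that bars issuing from different rings are disjoint. By (e), bars issuing from the same ring are disjoint if their ends are generic.

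Choose the other bars one orbit at a time. By (d), the open segments joining the two relevant spokes are pairwise disjoint, and the ends of such a segment depend smoothly on any one of its points. Hence a generic one misses the finitely many segments already present, and so do its images. By (b) it also misses its own images.

For small $r$ and $\eta$ we have obtained a network. Indeed, (L1) makes the quotient graph connected, and (N2) follows from Step 1 and Lemma \ref{isom}.

\smallskip
\emph{Step 4: positivity.}
We claim that, for small $\eta$, \emph{$\Omega(v)>0$ for every $v\in\X\setminus\K$ which preserves all the bars except possibly one orbit.}

Otherwise there are such fields with $\Omega(v)\le0$ along a sequence $\eta\to0$. By \eqref{virial} we may assume that $v|_{\mathcal V_0}$ is orthogonal to $\K|_{\mathcal V_0}$. Only spokes are subdivided, and their tensions are positive. So \eqref{split} shows that $v|_{\mathcal V_0}\ne0$, and we normalize this restriction to have norm one. Then \eqref{split} bounds $\int|\xi'|^2$, whence $|\xi|\le C\sqrt\eta$ at the ends of the bars. At least one of the two bars of each link is preserved. Therefore a limit of $v|_{\mathcal V_0}$ preserves all the links, and this contradicts Step 2.

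Thus Lemma \ref{load} applies. The positivity of $\Omega$ on the unit flexes orthogonal to $\K$ persists under small perturbations, since a limit of flexes is a flex. So the new network satisfies (N4).

Finally, replace $w$ by $-w$, which does not affect (N1)--(N4). A component of the graph of positive edges is now an outer polygon, a single bar, or a single vertex. Its stabilizer is trivial or generated by a reflection, so (N5) follows from the hypothesis on $\tau$.
\end{proof}

\subsection{The projected problem}
Since $f'(t)=n+2+\log t^2$, we have
\begin{align}
-\frac{f(a)-f(b)}{a-b}&\ge-n-2-\log t^2&&\text{if }|a|,|b|\le t,\ a\ne b,\label{f1}\\
|f(a)-f(b)|&\le Ct|\log t|&&\text{if }|a|,|b|\le2,\ |a-b|\le t\le\tfrac12,\label{f2}\\
|f(a+b)-f(a)-f(b)|&\le C\sqrt{|ab|}&&\text{for all }a,b.\label{f3}
\end{align}
Both sides of \eqref{f3} are homogeneous of degree one, so it suffices to check it for $a=1$ and $|b|\le1$.

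\begin{lemma}\label{comp}
Let $z,\psi\in C^2(\overline B_r(y))$, $\psi\ge0$ and $\kappa>0$. Assume that $V\ge\kappa^2$ and $|-\Delta z+Vz|\le-\Delta\psi+\kappa^2\psi$. Then
\[
|z(x)|\le\psi(x)+2ne^{-\kappa(r-|x-y|)/\sqrt n}\sup|z|\qquad\text{in }B_r(y).
\]
\end{lemma}
\begin{proof}
Let $r'=r-|x-y|$. On $B_{r'}(x)$, the maximum principle bounds $\pm z$ by the supersolution
\[
\psi+2e^{-\kappa r'/\sqrt n}\sup|z|\sum_{h=1}^n\cosh\big(\kappa(\,\cdot-x)_h\big).\qedhere
\]
\end{proof}

Fix a nonzero radial function $\chi\in C_c^\infty(B_1)$ with $\chi\geq0$, and let $Z(y)=\chi(y)y$. Given points $x_1,\dots,x_N$, put
\[
Z_i=Z(\cdot-x_i),\qquad \g_i=\g(\cdot-x_i),\qquad \varrho(y)=\min_i|y-x_i| .
\]
A measurable function $V$ is \emph{$R$-admissible} if $|V-(\varrho^2-n-2)|\le1/R$ where $\varrho\le R$, and $V\ge1$ elsewhere. No upper bound is required where $\varrho>R$.

\begin{lemma}\label{lin}
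There is $R\ge\sqrt{n+4}$, independent of $N$, with the following property. Let the $x_i$ be at mutual distances at least $2R$, let $V$ be $R$-admissible, and let $\mathcal D$ be $\rn$ or a ball containing all the $B_R(x_i)$. Suppose that $\varphi\in W^{2,n+1}_{\rm loc}(\mathcal D)$ tends to zero at the boundary of $\mathcal D$ (or at infinity), that $c_i\in\rn$, and that
\[
-\Delta\varphi+V\varphi=h+\sum_ic_i\cdot Z_i,\qquad\int\varphi Z_i=0\quad\text{for all }i .
\]
Then $\|\varphi\|_\infty+\max_i|c_i|\le R\|h\|_\infty$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $R\to\infty$, $\|\varphi\|_\infty+\max|c_i|=1$ and $\|h\|_\infty\to0$. We have $V\ge1$ where $\varrho\ge R_0:=\sqrt{n+4}$. The maximum principle gives
\[
\|\varphi\|_\infty\le\max\Big\{\|h\|_\infty,\ \sup_{\varrho\le R_0}|\varphi|\Big\}.
\]
Hence $|c_i|+\sup_{B_{R_0}(x_i)}|\varphi|\ge1/2$ for some $i$. Translate $x_i$ to the origin and pass to the limit. We obtain a nonzero pair $(\varphi,c)$, with $\varphi$ bounded, such that
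\[
(-\Delta+|y|^2-n-2)\varphi=c\cdot Z,\qquad\int\varphi Z=0 .
\]
Testing with $\nabla\g$ gives $c=0$. Testing with the other Hermite functions shows that the tempered distribution $\varphi$ is a combination of the $\partial_h\g$. The orthogonality condition then gives $\varphi=0$, a contradiction.
\end{proof}

Fix $\beta\in(0,10^{-3}]$. We call $(x_i)$ a \emph{$d$-configuration} if each distance $r_{ij}=|x_i-x_j|$, $i\neq j$, satisfies either $|r_{ij}-d|\le1$ or $r_{ij}\ge(1+\beta)d$. In the first case we write $i\sim j$. Given signs $s_i=\pm1$, put
\[
U=\sum_is_i\g_i,\qquad\delta_d=e^{-d^2/8+d}.
\]
All the estimates below are uniform with respect to $N$, the signs and the configuration.

\begin{proposition}\label{red}
For $d$ large and every $d$-configuration, there are a unique $u\in C^2(\rn)$ tending to zero at infinity and unique $c_i\in\rn$ such that
\begin{equation}\label{proj}
-\Delta u=f(u)+\sum_ic_i\cdot Z_i,\qquad\int(u-U)Z_i=0,\qquad\|u-U\|_\infty\le\delta_d .
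\end{equation}
The function $u$ depends continuously in $C^1_{\rm loc}$ on the points. Moreover $|u|+|\nabla u|\le Ce^{-c\varrho}$ and
\begin{equation}\label{mass}
\int u^2=N\pi^{n/2}+O(Ne^{-cd}).
\end{equation}
\end{proposition}
\begin{proof}
At any point, all the centres except a nearest one $x_i$ are at distance at least $(d-1)/2$. Hence
\begin{equation}\label{tail}
\sum_{j\ne i}\big(\g_j+|f(\g_j)|\big)\le Cd^{n+2}e^{-(d-1)^2/8}
\end{equation}
at that point. By \eqref{f2}, the error $E=f(U)+\Delta U=f(U)-\sum s_jf(\g_j)$ satisfies $\|E\|_\infty=o(\delta_d)$.

Let $R$ be as in Lemma \ref{lin} and let $V_0=\min(\varrho,R)^2-n-2$. Set
\[
V_{\varphi,\psi}=-\frac{f(U+\varphi)-f(U+\psi)}{\varphi-\psi},
\]
with the value $V_0$ where $\varphi=\psi$. We have $-f'(\g)=|y|^2-n-2$. Together with \eqref{f1} and \eqref{tail}, this gives $\delta_0>0$ such that $V_{\varphi,\psi}$ is $R$-admissible whenever $\|\varphi\|_\infty,\|\psi\|_\infty\le\delta_0$ and $d$ is large. Lemma \ref{lin}, applied to the difference of two solutions, proves uniqueness.

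For existence, let $\mathcal D$ be a large ball and let $(-\Delta)^{-1}$ be the Dirichlet inverse on it. For $t\in[0,1]$ consider the compact map of $C(\overline{\mathcal D})\times\R^{nN}$ given by
\[
(\varphi,(c_i))\mapsto\Big((-\Delta)^{-1}\Big[t\big(f(U+\varphi)-f(U)+E\big)-(1-t)V_0\varphi+\sum c_i\cdot Z_i\Big],\ \Big(c_i+\int\varphi Z_i\Big)\Big).
\]
A fixed point with $\|\varphi\|_\infty+\max|c_i|\le\delta_0$ solves the problem of Lemma \ref{lin} with $V=tV_{\varphi,0}+(1-t)V_0$ and $h=tE$. Its norm is therefore at most $R\|E\|_\infty\le\delta_d<\delta_0$. For $t=0$ the map is linear, so the Leray--Schauder degree on the ball of radius $\delta_0$ is $\pm1$. Hence there is a fixed point for $t=1$.

Letting $\mathcal D$ increase to $\rn$, we obtain a solution $u=U+\varphi$ of \eqref{proj}. It is of class $C^2$ because $f$ is locally H\"older continuous. Where $\varrho>R$ it satisfies $-\Delta u+Vu=0$ with $V\ge1$. So Lemma \ref{comp} and interior gradient estimates give the decay. Continuity follows from compactness and uniqueness. Finally, \eqref{mass} follows from the decay and from the bound $|u-s_i\g_i|\le2\delta_d$ on $B_{d/4}(x_i)$.
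\end{proof}

\subsection{The forces between Gaussons}
For $u$ as in Proposition \ref{red}, define the stress tensor and the forces by
\[
S=\Big(\frac12|\nabla u|^2-F(u)\Big)I-\nabla u\otimes\nabla u,\qquad\F_i=\int(c_i\cdot Z_i)\nabla u .
\]
Then $\operatorname{div}S=\sum_i(c_i\cdot Z_i)\nabla u$. An integration by parts gives $\F_i=-s_ic_i\int\chi y_1^2\g+O(\delta_d|c_i|)$, so
\begin{equation}\label{cF}
|c_i|\le C|\F_i| .
\end{equation}
Since $S$ is symmetric and decays exponentially, $\int K\cdot\operatorname{div}S=0$ for every Killing field $K(y)=By+b$. With \eqref{cF} this yields
\begin{equation}\label{kill}
\Big|\sum_i\F_i\cdot K(x_i)\Big|\le C|B|\sum_i|\F_i| .
\end{equation}

For $i\sim j$ let $\nu_{ij}=(x_j-x_i)/r_{ij}$. Let $\Sigma_{ij}$ be the disc in which the bisecting hyperplane of $x_i$ and $x_j$ meets $B_{(1+\beta)d/2}(x_i)$, and put
\[
t_{ij}=t_{ji}=\int_{\Sigma_{ij}}S\nu_{ij}\cdot\nu_{ij},\qquad\Phi(r)=\tfrac12\pi^{(n-1)/2}r^2e^{-r^2/4}.
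\]

\begin{proposition}\label{force}
As $d\to\infty$,
\[
\F_i=\sum_{j\sim i}t_{ij}\nu_{ij}+O\big(e^{-(1/4+c)d^2}\big),\qquad t_{ij}=s_is_j\Phi(r_{ij})\,(1+o(1)).
\]
\end{proposition}
\begin{proof}
Write $\vartheta$ for any bound of the form $e^{-(1/8+c)d^2}$. Fix $i\sim j$, let $r=r_{ij}$ and $\nu=\nu_{ij}$, and let $\bar x$ be the midpoint of $x_i$ and $x_j$. The radius of $\Sigma_{ij}$ lies between $cd$ and $d/32$. By the parallelogram law, every other centre is at distance at least $0.86d$ from $\bar x$. It is therefore at distance at least $0.7d$ from the ball $\mathcal B=B_{d/8}(\bar x)$.

Let $P_i$ be the set of the points of $B_{(1+\beta)d/2}(x_i)$ which are closer to $x_i$ than to the other centres. By the above, $\partial P_i$ consists of the discs $\Sigma_{ij}$, $j\sim i$, whose number is bounded, and of a spherical part on which $\varrho=(1+\beta)d/2$. The force $\F_i$ is the flux of $S$ through $\partial P_i$.

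\smallskip
\emph{The spherical part.}
Let $y$ belong to it. On $B_{\beta d/2}(y)$ we have $\varrho\ge d/2$, so $|u|\le2\delta_d$. By \eqref{f1}, Lemma \ref{comp} applies with $\kappa^2=d^2/8$ and $\psi=0$. It gives $|u|\le\vartheta$ on $B_{\beta d/4}(y)$, and then $|\nabla u(y)|\le\vartheta$. So this part of the flux is $O(\vartheta^2)$.

\smallskip
\emph{The normal flux through a disc.}
Put
\[
W=s_i\g_i+s_j\g_j,\qquad \gamma=\sqrt{\g_i\g_j}=e^{-r^2/8}\g(\cdot-\bar x).
\]
On $\mathcal B$ we have $|u-W|\le2\delta_d$ and $|u|,|W|\le e^{-9d^2/128+d}$. By \eqref{f1} and \eqref{f3}, the function $z=u-W$ satisfies there
\[
|-\Delta z+Vz|\le C\gamma\quad\text{with}\quad V\ge d^2/8 .
\]
Also $-\Delta\gamma+\frac{d^2}8\gamma\ge\frac{d^2}{10}\gamma$ on $\mathcal B$. Lemma \ref{comp} with $\psi=Cd^{-2}\gamma$ gives $|z|\le Cd^{-2}\gamma+\vartheta$ on $B_{d/16}(\bar x)$. By \eqref{f2}, $|\Delta z|\le C\gamma+\vartheta$ on the same ball. On balls of radius $1/d$ in $\mathcal B$ the function $\gamma$ varies by a bounded factor, and the gradient estimate on such balls gives
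\begin{equation}\label{z}
d^2|z|+d|\nabla z|\le C\gamma+\vartheta\qquad\text{on }\Sigma_{ij}.
\end{equation}
Let $\nabla'$ be the tangential gradient. On $\Sigma_{ij}$ we have
\[
W=(s_i+s_j)\gamma,\qquad\partial_\nu W=\tfrac r2(s_j-s_i)\gamma,\qquad|\nabla'W|\le2|y-\bar x|\gamma .
\]
With $\tilde u=e^{r^2/8}u$ we have $F(u)=e^{-r^2/4}\big(F(\tilde u)-\frac{r^2}8\tilde u^2\big)$, and $\int_{\Sigma_{ij}}|F(\tilde u)|\le C\int_{\Sigma_{ij}}|\tilde u|\le C$. Hence, by \eqref{z},
\begin{align*}
t_{ij}&=\int_{\Sigma_{ij}}\Big(\frac12|\nabla'u|^2-\frac12(\partial_\nu u)^2-F(u)\Big)\\
&=\frac{r^2}8e^{-r^2/4}\pi^{(n-1)/2}\big((s_i+s_j)^2-(s_i-s_j)^2+o(1)\big).
\end{align*}
This is the second assertion.

\smallskip
\emph{The tangential flux through a disc.}
This flux equals $-\int_{\Sigma_{ij}}\partial_\nu u\,\nabla'u$. Let $\iota$ be the isometry which fixes the line through $x_i,x_j$ pointwise and acts as $-I$ in the orthogonal directions. The flux changes sign when $u$ is replaced by $u\circ\iota$.

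Since $W\circ\iota=W$, we have $|u-u\circ\iota|\le4\delta_d$ on $\mathcal B$. Both functions solve $-\Delta u=f(u)$ there. Lemma \ref{comp} with $\psi=0$, followed by \eqref{f2} and the gradient estimate, gives $|\nabla(u-u\circ\iota)|\le\vartheta$ on $\Sigma_{ij}$. By \eqref{z}, $|\nabla u|\le\delta_d$ on $\Sigma_{ij}$. So the tangential flux is $O(d^{n-1}\delta_d\vartheta)$, and the first assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix a good network with smallest angle $\theta>\pi/3$, and fix $\beta\in(0,10^{-3}]$ with $1+\beta<2\sin(\theta/2)$. For a large real number $D$ put
\[
\eps=2/D^2,\qquad M=D^3 .
\]
Consider $G$-invariant integers $m_e$ such that
\begin{equation}\label{m}
\big|m_e-M\ell_e(1+\eps\log|w_e|)\big|\le\sqrt D,\qquad(-1)^{m_{ab}}=s_as_b\quad\text{if }w_{ab}<0 .
\end{equation}
Note that $\sqrt D=o(M\eps)$. All the estimates below are uniform with respect to this choice.

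Subdivide each edge $e=ab$ of the abstract graph into a chain $a=i_0,i_1,\dots,i_{m_e}=b$, whose edges we call \emph{bonds}. The new graph has
\[
N=|\mathcal V|+\sum_e(m_e-1)
\]
nodes. Extend the signs of (N5) so that they are constant along $e$ if $w_e>0$, and alternate if $w_e<0$. Then $s_{gi}=\tau(g)s_i$ for all the nodes, and $s_is_j=\operatorname{sgn}w_e$ on the bonds of $e$.

\smallskip
\emph{Step 1: the configurations.}
Our unknowns are:
\begin{itemize}
\item $\mathbf z=(v,Y,\mu)\in\K^\perp\times\mathcal Y_0\times\R$ with $|\mathbf z|\le1/2$;
\item $G$-invariant numbers $\eta_{ij}$ on the bonds, with $|\eta_{ij}|\le1$;
\item equivariant vectors $\zeta_i$ on the nodes, with $|\zeta_i|\le D^{-10}$.
\end{itemize}
The last two families will be the errors in Proposition \ref{force}. Put $d=D/\sqrt{1+\mu}$.

On an oriented edge $e=ab$, define $T^h_{ab}\in\rn$, for $1\le h\le m_e$, by
\begin{equation}\label{T}
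T^{h+1}_{ab}-T^h_{ab}+\zeta_{i_h}=0\quad(1\le h<m_e),\qquad\frac1{m_e}\sum_hT^h_{ab}=w_e\nu_{ab}+\eps Y_{ab}.
\end{equation}
Thus $T^h_{ab}=w_e\nu_{ab}+\eps Y_{ab}+O(D^{-7})$. Next set
\begin{align*}
X^h_{ab}&=\Big(1-\frac2{d^2}\big(\log|T^h_{ab}|-\eta_{i_{h-1}i_h}\big)\Big)\operatorname{sgn}(w_e)\frac{T^h_{ab}}{|T^h_{ab}|},\\
\Xi_{ab}&=(p_b+\eps v_b)-(p_a+\eps v_a)-\frac1M\sum_hX^h_{ab},\qquad\Theta_a=\sum_bT^1_{ab}+\zeta_a .
\end{align*}
Since $2/d^2=\eps(1+\mu)$, we have
\[
X^h_{ab}=\nu_{ab}+\eps\Big(\frac{Y_{ab}^\perp}{w_e}-(1+\mu)\log|w_e|\,\nu_{ab}\Big)+O\big(\eps^2+\eps\|\eta\|_\infty\big).
\]
Together with \eqref{m} and the balance condition, this gives
\begin{equation}\label{expand}
\eps^{-1}(\Xi,\Pi\Theta)=\mathcal L\mathbf z+O(\|\eta\|_\infty)+o(1)\qquad\text{as }D\to\infty .
\end{equation}
Define the centres by
\[
x_a=dM(p_a+\eps v_a),\qquad x_{i_h}-x_{i_{h-1}}=d\Big(X^h_{ab}+\frac M{m_e}\Xi_{ab}\Big).
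\]
These equations are consistent, independent of the orientation of the edges, and equivariant.

Each bond vector is $d(\nu_{ab}+O(\eps))$, so its length is $d+O(1/d)$. The other distances are estimated as follows.
\begin{itemize}
\item Nonconsecutive points of one chain are at distance at least $(2-C\eps)d$.
\item Points on two chains, at $h\geq1$ and $h'\ge1$ steps from a common vertex, are at distance at least $(h+h')(\sin(\theta/2)-C\eps)d$.
\item Points on the chains of disjoint edges are at distance at least $cMd$.
\end{itemize}
Hence $(x_i)$ is a $d$-configuration, and $i\sim j$ exactly when $ij$ is a bond. Let $u$ be given by Proposition \ref{red}. By uniqueness, $u\circ g=\tau(g)u$. So the $t_{ij}$ are invariant and the $\F_i$ are equivariant.

\smallskip
\emph{Step 2: the fixed point.}
Define $\eta'$, $\zeta'$ and $\mathbf z'$ by
\[
|t_{ij}|=\Phi(d)\exp\Big(\frac{d(d-r_{ij})}2+\eta'_{ij}\Big),\qquad\F_i=\sum_{j\sim i}t_{ij}\nu_{ij}+\Phi(d)\zeta_i',
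\]
\[
\mathbf z'=\mathbf z-\eps^{-1}\mathcal L^{-1}(\Xi,\Pi\Theta),
\]
where we use Lemma \ref{L}. They depend continuously on the unknowns.

Since $r_{ij}=d+O(1/d)$, Proposition \ref{force} gives $|\zeta'_i|\le e^{-cD^2}$ and $\|\eta'\|_\infty\le\eta_D$, where $\eta_D\to0$ does not depend on the unknowns. If we restrict to $\|\eta\|_\infty\le\eta_D$, then $\mathbf z'=o(1)$ by \eqref{expand}. So, for large $D$, the map $(\mathbf z,\eta,\zeta)\mapsto(\mathbf z',\eta',\zeta')$ sends a compact convex set into itself. By Brouwer's theorem it has a fixed point.

At the fixed point, $\Xi=0$ and $\Theta\in\K$. The bond from $i=i_{h-1}$ to $j=i_h$ is then $dX^h_{ab}$, and $\eta=\eta'$ gives $t_{ij}\nu_{ij}=\Phi(d)T^h_{ab}$. By \eqref{T} and $\zeta=\zeta'$, the force $\F_i$ vanishes at the interior nodes of the chains. At the vertices,
\[
\F_a=\Phi(d)\Theta_a=\Phi(d)K(p_a)
\]
for a Killing field $K$, whose coefficients are $O(|\Theta|)$ by (N2). Applying \eqref{kill} to $y\mapsto K(y/(dM))$, we find
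\[
(1-C\eps)|\Theta|^2\le\sum_aK(p_a)\cdot K(p_a+\eps v_a)\le\frac C{dM}|\Theta|^2 .
\]
Thus $\Theta=0$. By \eqref{cF} all the $c_i$ vanish, so $u$ solves \eqref{P}. It changes sign, because some tension is negative by \eqref{virial}.

\smallskip
\emph{Step 3: the symmetry group.}
The set $\{|u|\ge1/2\}$ contains the centres and lies within distance $2$ of them. Divided by $dM$, it converges to the union of the edges of the network as $D\to\infty$. An isometry of this union permutes its triple points $p_a$, so it belongs to $G$. By Lemma \ref{isom}, $\Sym(u)=G$ for large $D$.

\smallskip
\emph{Step 4: energy and number of the solutions.}
The orbit of an edge has $|G|$ or $|G|/2$ elements. We claim that some edge $e_0$ of positive tension has an orbit of minimal size. If all the orbits have $|G|$ elements, this follows from \eqref{virial}. Otherwise some edge crosses a mirror. By (N1), every edge which crosses this mirror is its own mirror image, and so is orthogonal to it. Summing the balance conditions over the vertices on one side shows that the tensions of these edges add up to zero. One of them is therefore positive, which proves the claim.

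Given a large integer $k$, define $D$ by
\[
k|G|=|\mathcal V|-|\mathcal E|+\sum_eM\ell_e(1+\eps\log|w_e|).
\]
Then $D$ is comparable to $k^{1/3}$. Let $Q$ be the number of orbits of edges. On each orbit other than that of $e_0$, choose $m_e$ with the required parity, within $c\sqrt D$ of $M\ell_e(1+\eps\log|w_e|)$. The equation $N=k|G|$ then determines $m_{e_0}$. It is an integer by the choice of $e_0$, and it satisfies \eqref{m} if $c$ is small. This gives at least $cD^{(Q-1)/2}$ admissible families $(m_e)$, and a solution for each of them.

A congruence between two of these solutions matches their centres up to distance $2$. It therefore induces an isomorphism of their graphs of bonds, and the two sets of values $\{m_e\}$ coincide. So each congruence class arises from at most $Q^Q$ families, and there are at least $ck^{(Q-1)/6}$ classes. By Proposition \ref{good} we may take $Q>6A+1$, and then there are at least $k^A$ classes for large $k$.

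Finally, testing the equation with $u$ gives $J(u)=\frac12\int u^2$. By \eqref{mass},
\[
J(u)=k|G|m_\omega+O\big(ke^{-ck^{1/3}}\big).
\]
This completes the proof. \qed

\section{Qualitative properties of general solutions}
\noindent
In this section $u$ is an arbitrary solution of \eqref{P}.

\subsection{Regularity and decay}
For every $\delta>0$ we have $|f(t)|\le C_\delta(1+|t|^{1+\delta})$. The usual subcritical bootstrap on unit balls shows that $u$ and $\nabla u$ are bounded. Since $u\in L^2(\rn)$, it tends to zero at infinity. By \eqref{f1} and Lemma \ref{comp}, it decays exponentially. As $f$ is locally H\"older continuous and $f(0)=0$, interior gradient and Schauder estimates show that $u\in C^2(\rn)$, and that its first and second derivatives decay exponentially too.

\subsection{Proof of Theorem \ref{obstruction}}
We combine the translation identity behind the half-space theorem of Esteban and Lions \cite{EL} with a logarithmic convexity argument. The latter takes the place of unique continuation, whose standard form does not apply directly since $f(u)/u$ is unbounded.

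Write $x=(x',t)$, with the given hyperplane at $t=0$. All the integrals below are taken in $x'\in\R^{n-1}$. We have
\[
\frac d{dt}\int\big(u_t^2-|\nabla'u|^2+2F(u)\big)=2\int u_t\big(\Delta u+f(u)\big)=0 .
\]
By the decay of $u$, it follows that $\int|\nabla'u|^2=\int(u_t^2+2F(u))$ for all $t$. Let $I(t)=\int u^2$. Since $2F(u)-uf(u)=-u^2$, we obtain
\[
I''=2\int\big(u_t^2+|\nabla'u|^2-uf(u)\big)=4\int u_t^2-2I .
\]
By the Cauchy--Schwarz inequality, $(I')^2\le4I\int u_t^2$. Hence $\log I(t)+t^2$ is convex on every component of $\{I>0\}$.

A convex function cannot tend to $-\infty$ at a finite endpoint of an interval. So $\{I>0\}$ is either empty or the whole line. Since $I(0)=0$, we conclude that $u\equiv0$. The last assertion follows because a function which is odd under a reflection vanishes on its mirror. \qed

\end{document}
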